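\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}

\title[The smallest compact arithmetic hyperbolic $7$-orbifold]{Coxeter groups and the smallest compact arithmetic hyperbolic $7$-orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a fundamental polyhedron and a presentation for the compact arithmetic hyperbolic $7$-orbifold of minimal volume, and show that it does not come from a compact Coxeter polyhedron. We also construct infinitely many word hyperbolic Coxeter groups whose boundary is the $6$-sphere.
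\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $\Gamma\subset\mathrm{Isom}\,\HH^n$ be a cocompact arithmetic lattice. It is called \emph{reflective} if its reflections generate a subgroup of finite index. In this case, $\Gamma$ is an extension of the reflection group of a compact Coxeter polyhedron by a finite group of symmetries, and the orbifold $\HH^n/\Gamma$ is encoded by a Coxeter diagram.

In low dimensions, the compact orientable arithmetic orbifolds of minimal volume all arise from reflective lattices. The polyhedra in question are the triangle $[3,7]$ for $n=2$ \cite{Siegel}, the tetrahedron $[3,5,3]$ for $n=3$ \cite{CF}, the simplex $[5,3,3,3]$ for $n=4$ \cite{Bel04} and the prism $[5,3,3,3,3]$ for $n=5$ \cite{EK}. Belolipetsky and Emery \cite{BE} proved that there is a unique smallest compact orientable arithmetic $7$-orbifold $\HH^7/\Gamma_0$, and they computed its volume. Their proof is number-theoretical and yields neither a fundamental polyhedron nor a presentation. Compact Coxeter polyhedra do exist in $\HH^7$, by work of Bugaenko \cite{Bug84}, but his lattice is not commensurable with $\Gamma_0$. To our knowledge, the problem of describing $\HH^7/\Gamma_0$ geometrically, and of deciding whether it comes from a Coxeter polyhedron, has remained open.

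We solve this problem by means of an infinite Coxeter diagram $\Sigma$. Its nodes are
\[
a_i\quad(i\in\ZZ/4),\qquad b_i\quad(i\in\ZZ/2),\qquad u_i\quad(i\in\ZZ).
\]
The edges $a_0a_2$ and $a_1a_3$ have weight $5$, the edges $b_0b_1$, $u_ia_i$ and $u_ib_i$ have weight $3$, and $u_i,u_j$ are joined by an edge of weight $\infty$ if $|i-j|\ge3$. There are no other edges; see Figure~\ref{fig}. The substitutions $\sigma\colon i\mapsto -i$ and $\tau\colon i\mapsto 1-i$ generate an infinite dihedral group $G$ of automorphisms of $\Sigma$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85]
\coordinate (a0) at (0,1);   \coordinate (a2) at (0,-1);
\coordinate (u0) at (1.5,1); \coordinate (u2) at (1.5,-1);
\coordinate (b0) at (2.7,0); \coordinate (b1) at (4.3,0);
\coordinate (u1) at (5.5,1); \coordinate (um) at (5.5,-1);
\coordinate (a1) at (7,1);   \coordinate (a3) at (7,-1);
\draw (b0)--(u0)--(a0)--node[left]{$5$}(a2)--(u2)--(b0)--(b1)
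      --(u1)--(a1)--node[right]{$5$}(a3)--(um)--(b1);
\draw[dotted,thick] (u2)--node[below]{$\infty$}(um);
\foreach \p in {a0,a1,a2,a3,b0,b1,u0,u1,u2,um} \fill (\p) circle (2.5pt);
\node[above] at (a0){$a_0$}; \node[below] at (a2){$a_2$};
\node[above] at (u0){$u_0$}; \node[below] at (u2){$u_2$};
\node[above] at (b0){$b_0$}; \node[above] at (b1){$b_1$};
\node[above] at (u1){$u_1$}; \node[below] at (um){$u_{-1}$};
\node[above] at (a1){$a_1$}; \node[below] at (a3){$a_3$};
\end{tikzpicture}
\caption{A subdiagram of $\Sigma$ with four consecutive nodes $u_i$.}
\label{fig}
\end{figure}

\begin{theorem}\label{main1}
The diagram $\Sigma$ is the Coxeter diagram of a polyhedron $P\subset\HH^7$ with infinitely many facets. If $W$ denotes its reflection group, then, up to conjugacy, $\Gamma_0$ is the orientation preserving subgroup of $W\rtimes G$. The group $W\rtimes G$ is the normaliser of $\Gamma_0$ in $\mathrm{Isom}\,\HH^7$, and all of its reflections lie in $W$. In particular, it is not reflective.
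\end{theorem}

The shape of this statement is modelled on Conway's description of the automorphism group of $\mathrm{II}_{25,1}$ \cite{Conway}. In Nikulin's terminology \cite{Nikulin}, the quadratic lattice behind it is reflective of hyperbolic type. Symmetries of infinite order were also used by Bugaenko \cite{Bug92} to disprove reflectivity.

The diagram $\Sigma$ has a second application. Allcock \cite{Allcock} showed that there are infinitely many compact Coxeter polyhedra in $\HH^n$ for $2\le n\le 6$, whereas only finitely many are known for $n=7$; see \cite{BDR}. The reflection group of such a polyhedron is word hyperbolic, and its nerve is an $(n-1)$-sphere. Lee and Marquis \cite{LM} found further Coxeter groups with these two properties for $4\le n\le8$. We prove that there are infinitely many of them for $n=7$.

For $m\ge2$, let $\Sigma_m$ be obtained from the subdiagram of $\Sigma$ on the nodes $a_i$, $b_i$ and $u_0,\dots,u_{m+1}$ by erasing the two edges $u_0b_0$ and $u_{m+1}b_{m+1}$.

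\begin{theorem}\label{main2}
The Coxeter groups $W_m$ of the diagrams $\Sigma_m$, $m\ge2$, are word hyperbolic and pairwise non-isomorphic. The nerve of $W_m$ is a polytopal $6$-sphere, so that $W_m$ acts properly and cocompactly on $\RR^7$ and has Gromov boundary $S^6$.
\end{theorem}

The diagram $\Sigma_2$ has ten nodes, which is within the range studied in \cite{LM}, and we claim no novelty for it. Theorem~\ref{main2} does not decide whether $\HH^7$ itself contains infinitely many compact Coxeter polyhedra. Our proof gives compact polyhedra in $\HH^7$ with arbitrarily many facets in which all dihedral angles but two are submultiples of $\pi$.

Section~\ref{section2} collects the results that we use about Coxeter groups, acute-angled polyhedra and arithmetic covolumes. In Section~\ref{section3}, we realise $\Sigma$ in $\HH^7$, cut compact polyhedra out of this realisation and prove Theorem~\ref{main2}. These polyhedra are then used in Section~\ref{section4} to prove Theorem~\ref{main1}.

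\section{Coxeter groups and arithmetic lattices}\label{section2}

\subsection{Coxeter diagrams and nerves}\label{section2-1}
A set of nodes of a Coxeter diagram is \emph{elliptic} if it generates a finite group. The elliptic sets form a simplicial complex, the \emph{nerve}. For a Coxeter group with finitely many generators, we need the following facts; see \cite{Davis}.

\begin{itemize}
\item[(C1)] (Moussong \cite{Moussong}) The group is word hyperbolic if and only if its diagram has no connected affine subdiagram with at least three nodes, and any two disjoint non-elliptic sets are joined by an edge.
\item[(C2)] If the nerve is a PL sphere of dimension $n-1$, then the Davis complex is homeomorphic to $\RR^n$, and its visual boundary is $S^{n-1}$.
\item[(C3)] The conjugacy classes of maximal finite subgroups correspond bijectively to the maximal elliptic sets.
\end{itemize}

Put $\ph=(1+\sqrt5)/2$. We normalise roots by $(r,r)=2$, so that edges of weight $3$ and $5$ correspond to the products $-1$ and $-\ph$.

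\begin{example}\label{exH}
Order the nodes of the linear diagrams $H_3$ and $H_4$ starting at the edge of weight $5$. Their Gram determinants are $2\ph^{-2}$ and $\ph^{-4}$. The inverse Gram matrices have positive entries. For $H_3$, the diagonal entries of the inverse are
\[
\tfrac32\ph^2,\qquad 2\ph^2,\qquad\tfrac12(2+\ph),
\]
and for $H_4$ they are all at least $2\ph^2$.
\end{example}

\subsection{Acute-angled polyhedra}\label{section2-2}
View $\HH^n$ as one sheet of the hyperboloid $(x,x)=-1$ in $\RR^{n,1}$. Let $S$ be a finite spanning set of space-like vectors whose mutual products are non-positive and whose Gram matrix is indecomposable. The following is due to Vinberg \cite[\S\S2--4]{V85}.

\begin{itemize}
\item[(V1)] For a suitable choice of the sheet, the inequalities $(x,s)\le0$, $s\in S$, define an acute-angled polyhedron with one facet for each $s$. Its faces of codimension $j$ in $\HH^n$ correspond to the $j$-element subsets of $S$ with positive definite Gram matrix. It is compact if it has a vertex and each of its edges has two vertices.
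\end{itemize}

In the compact case, every non-zero solution $x\in\RR^{n,1}$ of these inequalities is time-like.

Next, consider a discrete reflection group, not necessarily finitely generated, and one of its chambers $C$. The \emph{roots} are the normalised normal vectors of its mirrors, and the outward normals of $C$ are the \emph{simple roots}. Here, too, $n$ simple roots forming an elliptic set define a vertex of $C$. Fix a time-like vector $v$ representing a point of $C$, and call $-(r,v)$ the \emph{height} of a root $r$. Vinberg's algorithm \cite{V72} is based on the following criterion.

\begin{itemize}
\item[(V2)] A root of positive height is simple if and only if it has non-positive product with every simple root of smaller height.
\end{itemize}

\subsection{The minimal volume}\label{section2-3}
Let $k=\mathbb Q(\sqrt5)$, with ring of integers $\mathcal O=\ZZ[\ph]$ and Galois conjugation $x\mapsto x'$. The element
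\[
3-2\sqrt5=-\ph^{-3}(3+2\ph)
\]
generates a prime ideal $\mathfrak p$ of norm $11$. The field $K=k\bigl(\sqrt{3-2\sqrt5}\bigr)$ has discriminant $-275$. Put
\[
\omega=\frac{5^{14}\cdot11^{7/2}\cdot3!}{2^7\pi^4}\;L_{K|k}(4)\prod_{i=1}^3\frac{(2i-1)!^2}{(2\pi)^{4i}}\,\zeta_k(2i)\approx5.45\cdot10^{-4}.
\]
We quote two results from \cite{BE}; see also \cite[\S\S2--3]{Bel14}. The second one is an instance of Prasad's volume formula \cite{Prasad}.

\begin{itemize}
\item[(A1)] Every compact orientable arithmetic hyperbolic $7$-orbifold has volume at least $\omega$, and equality holds for exactly one of them, $\HH^7/\Gamma_0$.
\item[(A2)] Let $V$ be a quadratic space over $k$ of signature $(7,1)$, with positive definite conjugate and with $k(\sqrt{\det V})=K$. Let $\Lambda\subset\mathrm{Spin}(V)(k)$ be the principal arithmetic subgroup defined by parahoric subgroups which are hyperspecial at all finite places other than $\mathfrak p$ and special at $\mathfrak p$. Then the image of $\Lambda$ in $\mathrm{SO}_\circ(7,1)$ has covolume $2\omega$.
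\end{itemize}

\section{A periodic diagram and its truncations}\label{section3}

\subsection{Realising the diagram $\Sigma$}\label{section3-1}
Write $\RR^{7,1}=\RR^6\oplus\RR^{1,1}$. The six nodes $a_i,b_i$ form a diagram $H_2+H_2+A_2$, and we represent them by a basis of roots of $\RR^6$, denoted by the same letters. Let $a_i^*,b_i^*$ be the dual basis, and put $\kappa=(2+\ph)/5$. The non-zero products of dual vectors are
\[
(a_i^*,a_i^*)=2\kappa,\quad(a_i^*,a_{i+2}^*)=\ph\kappa,\quad(b_i^*,b_i^*)=\tfrac23,\quad(b_0^*,b_1^*)=\tfrac13 .
\]
Define $\delta,\ell>0$ by $\delta=(6\ph-8)/15$ and $2\cosh\ell=3\ph+1$. Using $\ph^2=\ph+1$, one obtains
\begin{equation}\label{eq:delta}
\delta=2\kappa-\tfrac43,\qquad\delta\cosh\ell=\tfrac13,\qquad\delta\cosh2\ell=\tfrac{9\ph+13}{15}=\ph\kappa+\tfrac23 .
\end{equation}
Let $z_i=\sqrt\delta\,(\sinh i\ell,\cosh i\ell)\in\RR^{1,1}$, so that $(z_i,z_j)=-\delta\cosh(i-j)\ell$. We take for $\HH^7$ the sheet towards which the $z_i$ point, and set
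\[
u_i=z_i-a_i^*-b_i^*\qquad(i\in\ZZ).
\]

\begin{lemma}\label{realise}
The vectors $a_i,b_i,u_i$ have norm $2$ and the mutual products prescribed by $\Sigma$, with $(u_i,u_j)<-2$ for $|i-j|\ge3$. The action of $G$ on them extends to an action by orientation preserving isometries of $\HH^7$.
\end{lemma}

\begin{proof}
The products of $u_i$ with the $a_j$ and $b_j$ are correct by construction. The three identities \eqref{eq:delta} say that $(u_i,u_i)=2$ and $(u_i,u_{i+1})=(u_i,u_{i+2})=0$. Since $\delta\cosh3\ell>10$, we have $(u_i,u_j)<2\kappa+\frac23-10<-2$ for $|i-j|\ge3$.

The substitutions $\sigma$ and $\tau$ preserve all products among the $a_i,b_i,z_i$. Hence they define linear isometries, which preserve $\HH^7$. The $(-1)$-eigenspace of $\sigma$ is spanned by $a_1-a_3$ and $z_1-z_{-1}$, and that of $\tau$ has the basis
\begin{equation}\label{eq:tau}
a_2-a_3,\quad a_0-a_1,\quad u_0-u_1,\quad b_0-b_1 .
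\end{equation}
Both have even dimension.
\end{proof}

\begin{remark}
The element $\rho=\tau\sigma$ acts by $i\mapsto i+1$. It is a screw motion along the geodesic $\HH^7\cap\RR^{1,1}$ with translation length $\ell$, and $e^\ell$ is the Salem number with minimal polynomial $t^4-5t^3-3t^2-5t+1$.
\end{remark}

\subsection{The elliptic subdiagrams of $\Sigma_m$}\label{section3-2}
Fix $m\ge2$. We call
\[
X_0=\{a_0,a_2\},\qquad X_1=\{a_1,a_3\},\qquad B=\{b_0,b_1\}
\]
the \emph{blocks}, and read the index of $X_i$ modulo $2$. The following sets of nodes of $\Sigma_m$ are called \emph{forbidden}.
\begin{itemize}
\item[(F1)] $\{u_i,u_j\}$ with $|i-j|\ge3$.
\item[(F2)] $X_i\cup\{u_i,u_{i+2}\}$ with $0\le i\le m-1$.
\item[(F3)] $X_i\cup B\cup\{u_i\}$ with $1\le i\le m$.
\end{itemize}
Their diagrams are $[\infty]$, $[3,5,3]$ and $[5,3,3,3]$, so they are not elliptic.

\begin{lemma}\label{comb}
A set of nodes of $\Sigma_m$ is elliptic if and only if it contains no forbidden set. There are $12m+8$ maximal elliptic sets, all of cardinality $7$, and every elliptic set of cardinality $6$ lies in exactly two of them.
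\end{lemma}

\begin{proof}
We treat each block as a single vertex, as in the simplicial wedge construction. The \emph{type} of a set $T$ of nodes consists of the blocks contained in $T$ and the nodes $u_i\in T$. If the type has $t$ elements and $T$ is disjoint from exactly $e$ blocks, then
\begin{equation}\label{eq:count}
|T|=t+3-e .
\end{equation}
Whether $T$ contains a forbidden set depends only on its type. If it does not, we call both $T$ and its type \emph{admissible}.

\smallskip\emph{Step 1: admissible types.} By (F1), the set $U$ of nodes $u_i$ in an admissible type has one of five forms. Conditions (F2) and (F3) then restrict the blocks as follows.
\begin{itemize}
\item If $U=\{u_{i-1},u_i,u_{i+1}\}$, at most one block occurs, namely $B$ or $X_i$.
\item If $U=\{u_{i-1},u_{i+1}\}$, any subset of $\{X_i,B\}$ may occur.
\item If $U=\{u_i,u_{i+1}\}$, at most two blocks occur. The possible pairs are $\{X_0,X_1\}$, and in addition $\{X_0,B\}$ if $i=0$ and $\{X_{m+1},B\}$ if $i=m$.
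\item If $U=\{u_i\}$, the only restriction is that $X_i$ and $B$ do not both occur when $1\le i\le m$.
\item If $U=\varnothing$, there is no restriction.
\end{itemize}
Therefore the maximal admissible types are those in the table below, together with the images of the last two under the symmetry $i\mapsto m+1-i$. The right column lists the diagrams of the $7$-element sets of each type. In the first four rows, these are the diagrams in $\Sigma$, before the two edges are erased.
\[
\begin{array}{l|c|l}
\text{type}&\text{range}&\text{diagrams}\\\hline
\I_i=\{B,u_{i-1},u_i,u_{i+1}\}&1\le i\le m&E_7,\ \ E_6+A_1\\
\II_i=\{X_i,u_{i-1},u_i,u_{i+1}\}&1\le i\le m&H_4+A_2+A_1,\ \ H_3+A_4\\
\III_i=\{X_i,B,u_{i-1},u_{i+1}\}&1\le i\le m&H_2+D_5\\
\IV_i=\{X_0,X_1,u_i,u_{i+1}\}&0\le i\le m&H_4+H_3\\
Y=\{X_0,B,u_0,u_1\}&&H_3+A_4,\ \ H_3+A_3+A_1\\
Z=\{X_0,X_1,B,u_0\}&&H_3+H_2+A_2
\end{array}
\]
All these diagrams are elliptic, and they remain so when edges are erased. This proves the first assertion. A maximal type with $j$ blocks belongs to $2^{3-j}$ maximal sets. Their total number is thus
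\[
4m+4m+2m+2(m+1)+2(2+1)=12m+8 .
\]

\smallskip\emph{Step 2: types with three elements.} Let $Y',Z'$ be the images of $Y,Z$ under the symmetry, and extend the notation by
\begin{align*}
\I_0=\II_0=\III_0&=Y,&\III_{-1}=\IV_{-1}&=Z,\\
\I_{m+1}=\II_{m+1}=\III_{m+1}&=Y',&\III_{m+2}=\IV_{m+1}&=Z'.
\end{align*}
The next table lists all admissible types with three elements and the maximal types containing them. There are exactly two in each case.
\[
\begin{array}{l|l||l|l}
\{u_{i-1},u_i,u_{i+1}\}&\I_i,\ \II_i&\{X_0,X_1,u_i\}&\IV_{i-1},\ \IV_i\\
\{B,u_{i-1},u_{i+1}\}&\I_i,\ \III_i&\{X_{i+1},B,u_i\}&\III_{i-1},\ \III_{i+1}\\
\{X_i,u_{i-1},u_{i+1}\}&\II_i,\ \III_i&\{X_0,B,u_0\}&Y,\ Z\\
\{B,u_i,u_{i+1}\}&\I_i,\ \I_{i+1}&\{X_{m+1},B,u_{m+1}\}&Y',\ Z'\\
\{X_i,u_i,u_{i+1}\}&\II_i,\ \IV_i&\{X_0,X_1,B\}&Z,\ Z'\\
\{X_{i+1},u_i,u_{i+1}\}&\II_{i+1},\ \IV_i&&
\end{array}
\]

\smallskip\emph{Step 3: sets with six elements.} Let $T$ be admissible with $|T|=6$. By \eqref{eq:count}, either $(t,e)=(3,0)$ or $(t,e)=(4,1)$. In the first case, the nodes outside $T$ correspond bijectively to the elements that can be added to its type, and Step~2 gives exactly two admissible extensions. In the second case, the type is maximal, so the only nodes that can be added are the two nodes of the block disjoint from $T$.
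\end{proof}

\subsection{Compact polyhedra}\label{section3-3}
We now replace $u_0$ by a vector which is orthogonal to $b_0$. Put
\[
c=\frac{\ph\kappa}{\delta(\cosh2\ell-1)}=\frac{3\ph+1}{\ph+7},\qquad w=c\,(z_0-z_2)-a_0^* .
\]
Then $(w,a_0)=-1$, and $w$ is orthogonal to the other five basis vectors of $\RR^6$. Moreover,
\begin{equation}\label{eq:w}
(w,w)=2\kappa+2c\ph\kappa\approx3.038,\qquad
(w,u_j)=(a_0^*,a_j^*)-\ph\kappa\,\frac{\sinh(j-1)\ell}{\sinh\ell}.
\end{equation}
Let $\bar w=c\,(z_{m+1}-z_{m-1})-a_{m+1}^*$ be the image of $w$ under $i\mapsto m+1-i$. Denote by $P_m\subset\HH^7$ the polyhedron with outward normals
\[
a_0,\dots,a_3,\quad b_0,\ b_1,\quad w,\ u_1,\dots,u_m,\ \bar w .
\]
We label these vectors by the nodes of $\Sigma_m$, with $w$ and $\bar w$ in the roles of $u_0$ and $u_{m+1}$.

\begin{proposition}\label{compact}
The polyhedron $P_m$ is compact and simple, and the nerve of $\Sigma_m$ is the boundary complex of its dual. Its dihedral angles are those prescribed by $\Sigma_m$, except that the edges $u_0a_0$ and $u_{m+1}a_{m+1}$ correspond to an angle $\theta\approx66.1^\circ$ in place of $\pi/3$.
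\end{proposition}

\begin{proof}
By \eqref{eq:w}, we have $(w,u_1)=(w,u_2)=0$, and for $j\ge3$,
\[
(w,u_j)\le2\kappa-2\ph\kappa\cosh\ell<-5<-\sqrt{2(w,w)} .
\]
Furthermore,
\[
(w,\bar w)=(a_0^*,a_{m+1}^*)-2c\ph\kappa\cosh(m-1)\ell,\qquad 2c\ph\kappa\approx1.591 .
\]
This is less than $-4<-(w,w)$: for $m=2$ the first term vanishes and $\cosh\ell>2.9$, while for $m\ge3$ we have $\cosh(m-1)\ell>16$. Finally, the angle $\theta$ is given by $\cos\theta=(2(w,w))^{-1/2}\approx0.4057$. By symmetry, the same statements hold for $\bar w$. Hence the Gram matrix has the asserted form, and (V1) applies. The relevant sheet is $\HH^7$, because $z_1$ satisfies all the inequalities.

We claim that a set of normals has positive definite Gram matrix exactly when it is elliptic in $\Sigma_m$. A positive definite matrix with non-positive off-diagonal entries stays positive definite when these entries are moved towards $0$. Since $\cos\theta<\frac12$, elliptic sets are therefore positive definite.

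For the converse, by Lemma~\ref{comb}, it suffices to see that no forbidden set is positive definite. For (F1), this follows from the inequalities above and Lemma~\ref{realise}. The sets (F2) and (F3) have their usual Gram matrices, except for $\{w,a_0,a_2,u_2\}$ and its mirror image. The vectors $a_0,a_2,u_2$ form a diagram $H_3$. By Example~\ref{exH}, the projection of $w$ to their span has norm $\frac32\ph^2>3.9>(w,w)$. So this set is indefinite, and the claim follows.

By Lemma~\ref{comb}, $P_m$ has vertices and each of its edges has two of them. The proposition now follows from (V1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{comb}, the minimal non-elliptic sets of $\Sigma_m$ are the forbidden ones. A connected affine diagram is minimal non-elliptic, so $\Sigma_m$ contains none with three or more nodes. In view of (C1), suppose that two forbidden sets $T,T'$ are disjoint and not joined by an edge. Then $|i-j|\le2$ whenever $u_i\in T$ and $u_j\in T'$.

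\smallskip\emph{Case 1.} Neither set is of the form (F3). Then $T$ contains $u_i,u_j$ with $j\ge i+2$, and $T'$ contains $u_p,u_q$ with $q\ge p+2$. From $j\le p+2$ and $q\le i+2$ we get $i=p$, which contradicts disjointness.

\smallskip\emph{Case 2.} One of the sets, say $T$, equals $X_i\cup B\cup\{u_i\}$. Then $T'$ is disjoint from $B$, so it contains two nodes $u_j$. They are not joined to $B$ and hence equal $u_0$ and $u_{m+1}$. As $u_0$ is joined to $X_0$, the index $i$ is odd, and $i\le2$ gives $i=1$. By symmetry, $i=m$. This contradicts $m\ge2$.

\smallskip
Thus $W_m$ is word hyperbolic. Its nerve is a polytopal $6$-sphere by Proposition~\ref{compact}, and (C2) gives the action on $\RR^7$ and the boundary. By (C3) and Lemma~\ref{comb}, $W_m$ has exactly $12m+8$ conjugacy classes of maximal finite subgroups, so the groups are pairwise non-isomorphic.
\end{proof}

\begin{remark}
The diagram $\Sigma_m$ is not the diagram of a Coxeter polyhedron in $\HH^7$. Indeed, the eight normals $a_i,b_i,u_1,u_2$ form a basis. The products prescribed by $\Sigma_m$ then force the normal of the node $u_0$ to be $w$, whose norm is not $2$.
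\end{remark}

\section{The orbifold of minimal volume}\label{section4}

\subsection{A lattice over $\ZZ[\ph]$}\label{section4-1}
The vectors
\[
\Delta=(a_2,\ a_0,\ u_0,\ b_0,\ b_1,\ u_1,\ a_1,\ a_3)
\]
form a basis of $\RR^{7,1}$ with linear diagram $[5,3,3,3,3,3,5]$. Let $L$ be their $\mathcal O$-span, and put $V=L\otimes k$. All products in $L$ lie in $\mathcal O$, and all norms lie in $2\mathcal O$. Expanding along the middle edge and using Example~\ref{exH}, we find
\begin{equation}\label{eq:det}
\det L=\ph^{-8}-4\ph^{-4}=-\ph^{-5}(3+2\ph).
\end{equation}
Since $|\ph'|<1$, comparison with the diagram $A_8$ shows that the conjugate form is positive definite. Hence the group $\Gamma$ of all isometries of $L$ which preserve $\HH^7$ is a cocompact arithmetic lattice.

We have the relation
\begin{equation}\label{eq:relation}
u_{-1}+u_1+\ph^2(a_1+a_3)=\ph^{-1}b_1+2\ph\,b_0+(3\ph+1)\,u_0+2\ph^3a_0+\ph^4a_2 .
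\end{equation}
Indeed, the components in $\RR^{1,1}$ agree because $z_{-1}+z_1=2\cosh\ell\cdot z_0$. Both sides have product $-2$ with $b_1$ and are orthogonal to $b_0$ and to all $a_i$. In particular, $u_{-1}\in L$. Now $\tau$ permutes $\Delta$ and $\sigma$ permutes $\Delta\cup\{u_{-1}\}$, so that $G\subset\Gamma$, and all $u_i$ lie in $L$.

Every $r\in L$ of norm $2$ defines a reflection $x\mapsto x-(x,r)r$ in $\Gamma$. These reflections generate a normal subgroup $W_L$ of $\Gamma$.

\begin{proposition}\label{chamber}
The vectors $a_i,b_i,u_i$ are precisely the simple roots of a chamber of $W_L$.
\end{proposition}

\begin{proof}
The set $\Delta_0=\Delta\setminus\{b_1\}$ has diagram $H_4+H_3$. Let $v$ be the component of $b_1$ orthogonal to $\Delta_0$. By \eqref{eq:det} and Example~\ref{exH},
\[
(v,v)=\frac{\det L}{2\ph^{-6}}=-\frac{2+5\ph}{2},\qquad(v,v)'\approx0.545 .
\]
Since $(v,z_0)=(v,b_0^*)=\frac13(v,v)<0$, the vector $v$ represents a point of $\HH^7$. By the classification of finite reflection groups, the group of type $H_4+H_3$ lies in no larger finite reflection group of rank $7$. Hence there is a unique chamber $C$ of $W_L$ with vertex $v$ whose simple roots of height $0$ are $\Delta_0$.

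\smallskip\emph{Step 1: the roots $u_{-1}$ and $b_1$ are simple.} Write a root as $r=\lambda+tv$, with $\lambda$ in the span of $\Delta_0$. Then $t\in\mathcal O$ is the coefficient of $b_1$ in the basis $\Delta$, and the height of $r$ is a fixed positive multiple of $t$. The conjugate form is positive definite, so $t'^2(v,v)'\le2$, and therefore $|t'|<2$. If $0<t\le1$, then $|tt'|<2$, so $t$ is a unit. It follows that $t=\ph^{-1}$ or $t=1$.

By \eqref{eq:relation}, the root $u_{-1}$ has $t=\ph^{-1}$. It is simple by (V2). Let $r$ be any simple root with $t=\ph^{-1}$. Then
\[
(\lambda,\lambda)=2-\ph^{-2}(v,v)=\tfrac32\ph^2 .
\]
The coordinates of $-\lambda$ in the basis dual to $\Delta_0$ are the numbers $-(r,s)$ for $s\in\Delta_0$. They belong to $\{0,1,\ph\}\cup[2,\infty)$, since they lie in $\mathcal O$ and $C$ is a Coxeter polyhedron. By Example~\ref{exH}, they must vanish except at $a_3$ and $u_1$. A coordinate at $u_1$ alone gives the norm $\frac12(2+\ph)<\frac32\ph^2$ or a norm of at least $\frac12\ph^2(2+\ph)>\frac32\ph^2$. So the coordinate at $a_3$ is non-zero. It must then equal $1$, and the one at $u_1$ must vanish. This means that $r=u_{-1}$.

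The root $b_1$ has $t=1$ and non-positive products with $\Delta_0\cup\{u_{-1}\}$. Hence it is simple by (V2).

\smallskip\emph{Step 2: all $u_i$ are simple.} By Step~1, the involutions $\sigma$ and $\tau$ map $\Delta_0$ to simple roots of $C$. Thus $\Delta_0$ consists of simple roots of $\sigma C$, and also of $\tau C$. Both chambers therefore have the vertex $v$ and coincide with $C$. So $G$ preserves $C$, and all $u_i$ are simple.

\smallskip\emph{Step 3: there are no other simple roots.} Suppose that $r$ is another one. It has non-positive products with all $a_i,b_i,u_i$. Write $r=y-h$, where $y\in\RR^{1,1}$ and $h$ is a non-negative combination of the $a_i^*$ and $b_i^*$. There are $\alpha,\beta\in\RR$ such that
\[
x_j:=-(y,z_j)=\alpha e^{j\ell}+\beta e^{-j\ell},\qquad(y,y)=-4\alpha\beta/\delta .
\]
The inequality $(r,u_j)\le0$ reads
\begin{equation}\label{eq:xj}
x_j\ge(h,a_j^*+b_j^*).
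\end{equation}
The right-hand side is non-negative and $4$-periodic in $j$. Hence $\alpha,\beta\ge0$ and $(y,y)\le0$. Since $r$ is space-like, $h\neq0$, so the right-hand side of \eqref{eq:xj} is positive on some residue class. Letting $j\to\pm\infty$ in this class, we get $\alpha,\beta>0$.

For $N\ge2$, consider the compact polyhedron $\rho^{-N}P_{2N-1}$. Its normals are among the $a_i,b_i,u_i$, apart from the two vectors
\[
c\,(z_{\pm N}-z_{\pm(N-2)})-a_{\pm N}^* .
\]
Their products with $r$ are $-c\,(x_{\pm N}-x_{\pm(N-2)})+(h,a_{\pm N}^*)$, and they tend to $-\infty$ as $N\to\infty$. For large $N$, the vector $r$ thus satisfies all defining inequalities of a compact polyhedron. So $r$ is time-like, which is a contradiction.
\end{proof}

\subsection{Identifying the orbifold}\label{section4-2}
Let $\Gamma^+=\Gamma\cap\mathrm{SO}_\circ(7,1)$.

\begin{lemma}\label{volume}
The covolume of $\Gamma^+$ is at most $\omega$.
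\end{lemma}

\begin{proof}
By \eqref{eq:det}, we have $k(\sqrt{\det V})=K$, and $\det L$ generates $\mathfrak p$. Let $\Lambda$ be the stabiliser of $L$ in $\mathrm{Spin}(V)(k)$. At a prime $\mathfrak q\ne\mathfrak p$, including the dyadic one, the lattice $L_{\mathfrak q}$ is even and unimodular, so its stabiliser is hyperspecial. At the odd prime $\mathfrak p$, the lattice $L_{\mathfrak p}$ is the orthogonal sum of a unimodular lattice of rank $7$ and a line whose norm is a uniformiser. Its stabiliser is a special parahoric subgroup, of type $B_3$; see \cite{Tits,GHY}. By (A2), the image $\bar\Lambda\subset\Gamma^+$ of $\Lambda$ has covolume $2\omega$.

All elements of $\bar\Lambda$ have trivial spinor norm. On the other hand, the spinor norm of $\tau\in\Gamma^+$ is the square class of the Gram determinant of the vectors \eqref{eq:tau}. Their Gram matrix is twice the matrix obtained from that of $H_4$ by raising the last diagonal entry from $2$ to $3$. Its determinant is
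\[
16\,(\ph^{-4}+2\ph^{-2})=16\,\ph^{-4}(3+2\ph),
\]
which is not a square in $k$. Hence $[\Gamma^+:\bar\Lambda]\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $P$ be the chamber of Proposition~\ref{chamber}. By Lemma~\ref{realise}, its diagram is $\Sigma$, and its reflection group is $W=W_L$. Since $W$ is normal in $\Gamma$ and acts simply transitively on the chambers, $\Gamma=W\rtimes\Gamma_P$, where $\Gamma_P\supset G$ is the stabiliser of $P$.

The group $\Gamma_P$ acts faithfully by automorphisms of $\Sigma$. Such an automorphism permutes the $u_i$, as they are the nodes on edges of weight $\infty$. It therefore preserves the graph on $\ZZ$ whose edges are the pairs at distance $1$ or $2$. In this graph, a pair at distance $1$ lies in two triangles, and a pair at distance $2$ lies in only one. So the automorphism acts on the $u_i$ by $i\mapsto\pm i+d$ for some $d\in\ZZ$. Each of the six remaining nodes is determined by its neighbours among the $u_i$. Hence $\Gamma_P=G$.

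By Lemma~\ref{volume} and (A1), $\Gamma^+$ is conjugate to $\Gamma_0$. Its normaliser in $\mathrm{SO}_\circ(7,1)$ is an arithmetic lattice containing it, and so equals $\Gamma^+$ by (A1). As $[\Gamma:\Gamma^+]=2$, its normaliser in $\mathrm{Isom}\,\HH^7$ is $\Gamma$.

Finally, suppose that $\Gamma$ contains a reflection outside $W$. Its mirror meets the interior of a chamber of $W$, and the reflection preserves this chamber. It is then conjugate to an element of $G$, which is impossible because $G$ preserves orientation. So the reflections of $\Gamma$ generate $W$, a subgroup of infinite index.
\end{proof}

\begin{corollary}
The part of $P$ between the hyperplanes $(z_1-z_{-1})^\perp$ and $(z_1-z_0)^\perp$ is a fundamental polyhedron for $\Gamma$, of volume $\omega/2$. The group $\Gamma$ is generated by five involutions $a,b,u,\sigma,\tau$. With $\rho=\tau\sigma$ and $x_j=\rho^jx\rho^{-j}$ for $x=a,b,u$, the remaining defining relations are
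\begin{gather*}
[\sigma,a]=[\sigma,b]=[\sigma,u]=[\rho^4,a]=[\rho^2,b]=1,\\
(aa_2)^5=(bb_1)^3=(ua)^3=(ub)^3=1,\\
[a,a_1]=[a,b]=[a,b_1]=[u,a_1]=[u,a_2]=[u,b_1]=[u,u_1]=[u,u_2]=1 .
\end{gather*}
The subgroup $\Gamma_0$ consists of the words with an even number of letters $a,b,u$. It has a subgroup of index $2$ which maps onto $\ZZ$.
\end{corollary}

\begin{proof}
The two hyperplanes are orthogonal to the axis of $\rho$, at the points fixed by $\sigma$ and by $\tau$. The region between them is thus a fundamental domain for $G$, which gives the first assertion.

Let $a,b,u$ be the reflections in the roots $a_0,b_0,u_0$. These roots represent the three $G$-orbits of nodes of $\Sigma$. Their stabilisers in $G$ are $\langle\sigma,\rho^4\rangle$, $\langle\sigma,\rho^2\rangle$ and $\langle\sigma\rangle$, which accounts for the first line of relations. The other two lines contain one Coxeter relation for each $G$-orbit of pairs of nodes not joined by an edge of weight $\infty$. Together, they present $W\rtimes G$.

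The letters $a,b,u$ reverse orientation, while $\sigma$ and $\tau$ preserve it. Thus $\Gamma_0$ is as described, and it maps onto $G$. The preimage of $\langle\rho\rangle\cong\ZZ$ has index $2$.
\end{proof}

\end{document}
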